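\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A criterion for the persistence of partial analyticity in nonlinear wave equations and hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which fully nonlinear wave equations on a torus preserve analyticity in a given group of space variables. They are exactly those whose characteristic speeds in the remaining directions depend neither on the solution nor on the variables of the group. For such equations partial analyticity lasts as long as the classical solution. For every other equation it can be lost instantly, together with Gevrey regularity. The same criterion holds for symmetrisable quasilinear systems with coefficient matrices $A_j(u)$, whatever the multiplicities of the characteristics. If there is only one non-analytic variable, then every analytic wave equation preserves partial analyticity for a short time in characteristic coordinates.
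\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $u(t,x)$ solve a nonlinear wave equation on $\T^d=\R^d/2\pi\Z^d$:
\begin{equation}\label{wave}
\ddot u=F(t,x,Ju),\qquad Ju=(u,\dot u,\nabla u,\nabla\dot u,\nabla^2u).
\end{equation}
Fix $1\le k\le d$ and write $x=(x^I,y)$, where $x^I=(x_1,\dots,x_k)$ and $y=(x_{k+1},\dots,x_d)$. Suppose that $F$ is analytic in $(x^I,Ju)$ and that the Cauchy data are analytic in $x^I$. We ask whether $u$ stays analytic in $x^I$.

For $k=d$ the propagation of analyticity is a classical result of Alinhac and M\'etivier \cite{AM}. For $k<d$ Kuksin and Nadirashvili \cite[Theorem~0.1]{KN} gave a positive answer for the equations $\Box u+f(t,x,u,\nabla u,\dot u)=0$, whose principal part has constant coefficients. For the same equations Guo and Titi \cite{GT} treated Gevrey classes and estimated the radius of analyticity. Bounds on the radius for semilinear symmetric systems with $k=d$ are due to Cappiello, D'Ancona and Nicola \cite{CDN}. On the negative side, Constantin, Kukavica and Vicol \cite{CKV} showed that the incompressible Euler equations can destroy analyticity in one Eulerian variable, although they preserve it for a short time in one Lagrangian variable. We know of no earlier general result for $k<d$ in which the principal part depends on the solution. Here we give a necessary and sufficient condition.

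Let $\cO\subset\R^N$ be open and connected. We call a real function $G(t,x,U)$ on $\R\times\T^d\times\cO$ \emph{admissible} if it has a $C^\infty$ extension, holomorphic in $(x^I,U)$, to a neighbourhood of this set in which $x^I$ and $U$ are complex. Fix a positive sequence $(M_n)$ with
$$
M_0=M_1=1,\qquad M_n^2\le M_{n-1}M_{n+1}.
$$
Let $\|v\|_m=\|\Lambda^mv\|_{L^2}$, $\Lambda=(1-\Delta)^{1/2}$, be the norm of $H^m=H^m(\T^d)$, and put
$$
\|v\|_{m,\rho}=\sum_{\alpha\in\Z_+^k}\frac{\rho^{|\alpha|}}{\alpha!\,M_{|\alpha|}}\|\partial_{x^I}^\alpha v\|_m,
\qquad
\cA^m=\{v:\ \|v\|_{m,\rho}<\infty\text{ for some }\rho>0\}.
$$
The main case is $M_n\equiv1$, where $\cA^m$ consists of the functions analytic in $x^I$ in the sense used in \cite{KN,GT}. The choice $M_n=n!^{s-1}$ gives the Gevrey classes. We denote by $\cE$ the Fr\'echet space of smooth functions \emph{entire} in $x^I$: for them all the norms $\|v\|_{m,\rho}$ with $M_n\equiv1$ are finite.

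For \eqref{wave} we assume that $F$ is admissible, with $\cO$ a convex neighbourhood of the origin, and that the equation is hyperbolic. That is, if $2b^j$ and $a^{jl}=a^{lj}$ are the derivatives of $F$ with respect to $\partial_j\dot u$ and $\partial_j\partial_lu$, then the matrix $\gamma^{jl}=a^{jl}+b^jb^l$ is positive definite. Solutions are required to satisfy $Ju\in\cO$. Write $\nabla_I=(\partial_1,\dots,\partial_k)$.

\begin{theorem}\label{tW}
i) Suppose that \eqref{wave} has the form
\begin{equation}\label{form}
\begin{split}
\ddot u={}&2\sum_{l>k}b^l(t,y)\partial_l\dot u+\sum_{j,l>k}a^{jl}(t,y)\partial_j\partial_lu\\
&+G(t,x,u,\dot u,\nabla u,\nabla_I\dot u,\nabla_I\nabla u).
\end{split}
\end{equation}
Let $u\in C([0,T];H^{m+2})\cap C^1([0,T];H^{m+1})$, $m>d/2+1$, be a solution with $Ju(0)\in\cA^m$. Then $Ju(t)\in\cA^m$ for $0\le t\le T$.

ii) If \eqref{wave} does not have this form, then on some interval $[t_0,t_0+\sigma]$ it has a smooth solution with Cauchy data in $\cE$ such that $Ju(t)\notin\cA^0$ for every $t\in(t_0,t_0+\sigma]$.
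\end{theorem}

Thus every second derivative containing an analytic direction may enter the equation in an arbitrary nonlinear way, and no other second derivative may. For example, $\ddot u=\Delta u+\partial_1\big((\partial_1u)^3\big)$ preserves analyticity in $x_1$. The equation $\ddot u=c(u)^2\Delta u$ with non-constant analytic $c>0$ does not preserve analyticity in any proper group of variables.

We derive Theorem~\ref{tW} from the study of the systems
\begin{equation}\label{sys}
\dot u+\sum_{j=1}^dA_j(t,x,u)\partial_ju+f(t,x,u)=0,\qquad u(t,x)\in\cO\subset\R^N.
\end{equation}
Here $A_j$ and $f$ are admissible, and there is a smooth symmetric positive definite matrix $S(t,x,u)$ such that all $SA_j$ are symmetric. An \emph{$H^m$-solution} is a solution in $C([0,T];H^m)\cap C^1([0,T];H^{m-1})$, where $m>d/2+1$. For $\eta\in\R^{d-k}$ define the transversal symbol and its characteristic polynomial:
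$$
B(t,x,u;\eta)=\sum_{l>k}\eta_lA_l(t,x,u),\qquad p=\det(\tau+B).
$$
The relevant condition is

\smallskip
(H) \ \emph{$p$ does not depend on $(x^I,u)$.}

\begin{theorem}\label{tS}
i) Assume {\rm(H)} and one of the following:

{\rm(a)} $p$ does not depend on $(t,y)$;

{\rm(b)} the number of distinct eigenvalues of $B$ is constant for $\eta\ne0$.

\noindent
Let $u$ be an $H^m$-solution on $[0,T]$ with $u(0)\in\cA^m$, and let
$\Phi(t)=\int_0^t(1+\|\nabla u(t')\|_{L^\infty})\,dt'$. Then for all small $\rho_0>0$ and all $t\in[0,T]$
\begin{equation}\label{radius}
\|u(t)\|_{m,\rho(t)}\le Ce^{\varkappa\Phi(t)}\big(1+\|u(0)\|_{m,\rho_0}\big),\qquad \rho(t)=\rho_0e^{-\varkappa\Phi(t)}.
\end{equation}
The constants $C,\varkappa$ depend only on the system, on $m$ and $T$, and on a compact neighbourhood $\cK\subset\cO$ of the range of $u$.

ii) Assume that {\rm(H)} fails. Then there are $t_0\in\R$, $\sigma>0$ and a non-empty open set $\cU\subset\cE$ such that the solutions with $u(t_0)\in\cU$ exist and are smooth on $[t_0,t_0+\sigma]$, and for a residual set of data in $\cU$ we have $u(t)\notin\cA^0$ for every $t\in(t_0,t_0+\sigma]$.
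\end{theorem}

Assumption (a) is automatic if $A_j=A_j(u)$, so for these systems (H) is necessary and sufficient. Assumption (b) is automatic for wave equations. Without (a) or (b), assertion i) is false, and no condition on $p$ can be both necessary and sufficient (Proposition~\ref{pEx}). The exponential decay of the radius does occur: the equation $\dot u=\sin x_1\,\partial_1u$ has the solution $(\cos x_1-\tanh t)/(1-\tanh t\cos x_1)$. Our threshold $m>d/2+1$ is the usual one for quasilinear systems. In the semilinear case \cite{KN} needs fewer derivatives of $u$ and less smoothness of $f$ in $(t,y)$.

As in \cite{KN}, we treat a shift $\theta$ of $x^I$ as a parameter. The inverse function theorem, used there, is no longer available, since the shift changes the principal part and this costs a derivative. A lost $x^I$-derivative can be paid for by decreasing the radius, as in the method of Kato and Masuda \cite{KM}. A lost $y$-derivative cannot. Our main step, Lemma~\ref{lW}, removes the latter loss by conjugating the transversal part of the shifted operator to that of the unshifted one. In case (a) the spectral projections of $B$ may be discontinuous in $\eta$. We use instead the fact that, as functions of $(t,x,u)$, they stay in a finite-dimensional space. This device is modelled on the treatment of operators of constant strength \cite[Chapter~XIII]{H83}.

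The two parts of Theorem~\ref{tS} are proved in Sections~\ref{s1} and~\ref{s2}, and Theorem~\ref{tW} in Section~\ref{s31}. In Section~\ref{s32} we show that for $k=d-1$ and analytic $F$ the loss in Theorem~\ref{tW}.ii) disappears in characteristic coordinates. The appendix collects the properties of the majorant norms which we use.

\section{Global results: quasilinear systems on $\T^d$}\label{s1}

\subsection{Single system}

The following facts are classical; see \cite{Ka} and \cite[Chapter~5]{Ta}.

\begin{proposition}\label{pLWP}
Let $m>d/2+1$. Every datum in $H^m$ with values in $\cO$ gives a unique local $H^m$-solution of \eqref{sys}. The data for which it exists on $[0,T]$ form an open subset of $H^m$. On this set the solution depends continuously on the datum as an element of $C([0,T];H^{m'})$, for each $m'<m$. If the datum is smooth, so is the solution.
\end{proposition}

It suffices to prove Theorem~\ref{tS}.i) for smooth solutions with values in $\cK$, under a smallness condition
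\begin{equation}\label{small}
\rho_0^\delta\big(1+\|u(0)\|_{m,\rho_0}\big)\le\e_0 .
\end{equation}
Here $\delta\in(0,1)$ is fixed so that $m-\delta>d/2+1$, and $\e_0$ depends on the same quantities as $C$. Indeed, truncating the Fourier series of $u(0)$ does not increase $\|u(0)\|_{m,\rho_0}$. The corresponding smooth solutions converge to $u$ in $C([0,T];C^1)$, and \eqref{radius} passes to the limit by lower semicontinuity.

So let $u$ be smooth. We write $G[u]=G(t,x,u(t,x))$, and abbreviate $A_j[u]$ and $S[u]$ to $A_j$ and $S$. Put
$$
L=\partial_t+\sum_{j=1}^dA_j\partial_j,\qquad L_\perp=\partial_t+\sum_{l>k}A_l\partial_l,\qquad \mu_0(t)=1+\|\nabla u(t)\|_{L^\infty}.
$$
The norm $\|w\|_S=\langle Sw,w\rangle^{1/2}$ is equivalent to that of $L^2=L^2(\T^d;\C^N)$. For smooth $w$, integration by parts gives, for almost all $t$,
\begin{equation}\label{en}
\frac d{dt}\|w\|_S\le C\mu_0\|w\|_S+C\|Lw\|_0 .
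\end{equation}

For $\theta\in\R^k$ let $v^\theta(x)=v(x^I+\theta,y)$, and let $L^\theta$, $L_\perp^\theta$ be the operators with the coefficients $A_j^\theta$. Fix an integer $n\ge1$. If $a(\theta)$ is a smooth function with values in a Banach space and $a_\alpha=\partial_\theta^\alpha a(0)/\alpha!$, we set
\begin{equation}\label{maj}
|a|=\sum_{|\alpha|\le n}\frac{\rho^{|\alpha|}}{M_{|\alpha|}}\|a_\alpha\|,\qquad
|a|'=\sum_{|\alpha|\le n}|\alpha|\frac{\rho^{|\alpha|}}{M_{|\alpha|}}\|a_\alpha\|.
\end{equation}
A subscript $m$ or $\infty$ indicates the space $H^m$ or $L^\infty$. For operators on $L^2$ we use no subscript. For a function $v$ of $x$ alone, $|v|_m$ means $|v^\theta|_m$, and similarly for the other norms. Thus $|v|_m$ increases to $\|v\|_{m,\rho}$ as $n\to\infty$. The constants below are independent of $n$, $\rho$ and $u$.

Put $\mu=1+|\nabla u|_\infty\ge\mu_0$. We work at a time $t$ at which
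\begin{equation}\label{rm}
\rho\mu\le\e,
\end{equation}
where $\e$ is a small constant. By \eqref{A2}, $|u|'_\infty\le k\rho\mu$, so Lemma~\ref{lA2} applies. Together with the chain rule, equation \eqref{sys} and \eqref{A2}, it gives for each admissible $G$ occurring below
\begin{equation}\label{G}
\begin{gathered}
|G[u]|_\infty\le C,\qquad |\nabla_{t,x}(G[u])|_\infty\le C\mu,\qquad |G[u]|'_\infty\le C\rho\mu,\\
|G[u]|_m\le C(1+|u|_m).
\end{gathered}
\end{equation}

The function $v=\Lambda^mu$ satisfies $Lv=g$, where
$g=-\sum_j[\Lambda^m,A_j]\partial_ju-\Lambda^mf[u]$.
We apply the Kato--Ponce inequality (\cite{KP}, \cite[\S3.6]{Ta})
$$
\|[\Lambda^m,a]b\|_0\le C\big(\|\nabla a\|_{L^\infty}\|b\|_{m-1}+\|a\|_m\|b\|_{L^\infty}\big)
$$
to each pair of Taylor coefficients and sum as in Lemma~\ref{lA1}. This yields
\begin{equation}\label{g}
L^\theta v^\theta=g^\theta,\qquad |g|_0\le C\mu(1+|v|_0).
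\end{equation}

\subsection{Families of operators}

\begin{lemma}\label{lW}
Assume {\rm(H)} and either {\rm(a)} or {\rm(b)}. There are operators $W=W(t,\theta)$ on $L^2$, which are smooth in $(t,\theta)$, preserve $C^\infty$ and do not depend on $n$ or $\rho$, such that $W(t,0)=I$ and, whenever \eqref{rm} holds,
\begin{equation}\label{W}
|W|\le C,\qquad |W|'\le C\rho\mu,\qquad
\sum_{j\le k}|[\partial_j,W]|+|L_\perp W-WL^\theta_\perp|\le C\mu .
\end{equation}
\end{lemma}

In particular, the lemma asserts that $L_\perp W-WL^\theta_\perp$ acts at each time as a bounded operator on $L^2$.

\begin{proof}
If $k=d$, take $W=I$. Let $k<d$ and write $D=-i\nabla_y$.

\emph{Case} (a). Now $p$ has constant coefficients, so the distinct eigenvalues $\lambda_s(\eta)$ of $B$ depend only on $\eta$. Let $P_s(z;\eta)$ be the spectral projections, where $z=(t,x,u)$ ranges over $Z=[0,T]\times\T^d\times\cK$. Adding zero projections (with $\lambda_s=0$), we let $s$ run from $1$ to $N$ for every $\eta$.

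Since $B$ is diagonalisable, $P_s$ is a Lagrange interpolation polynomial in $B$. Its degree is less than $N$ and its coefficients depend only on $\eta$. Hence the entries of all the $P_s(\cdot\,;\eta)$ lie in one finite-dimensional space of functions on $Z$, namely the span of the monomials of degree less than $N$ in the entries of $A_{k+1},\dots,A_d$. Choose a basis $\{\phi_\nu\}$ among these monomials and write
$$
P_s(z;\eta)=\sum_\nu P_{s\nu}(\eta)\phi_\nu(z),\qquad z\in Z .
$$
The projections are orthogonal with respect to $S(z)$, so they are bounded uniformly in $z$ and $\eta$. All norms on a finite-dimensional space are equivalent. Therefore $\sup_\eta\|P_{s\nu}(\eta)\|<\infty$, and the multipliers $P_{s\nu}(D)$ are bounded on $L^2$. Define
$$
\Pi_s(\theta)w=\sum_\nu P_{s\nu}(D)\big(\phi_\nu[u]^\theta w\big).
$$
In other words, for each $\eta$ the function $\Pi_s(\theta)w$ has the same $\eta$-th Fourier coefficient in $y$ as $P_s(\cdot\,;\eta)[u]^\theta w$. So the identities $\sum_sP_s=I$ and $\lambda_sP_s=P_sB$ give
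$$
\sum_s\Pi_s(\theta)=I,\qquad
i\lambda_s(D)\Pi_s(\theta)w=\sum_\nu\sum_{l>k}P_{s\nu}(D)\,\partial_l\big(\phi_\nu[u]^\theta A_l^\theta w\big).
$$
With $\ell_s=\partial_t+i\lambda_s(D)$ we obtain the exact formula
\begin{equation}\label{exact}
\ell_s\Pi_s(\theta)-\Pi_s(\theta)L_\perp^\theta
=\sum_\nu P_{s\nu}(D)\circ\Big(\partial_t(\phi_\nu[u])+\sum_{l>k}\partial_l(\phi_\nu[u]A_l)\Big)^\theta .
\end{equation}
The $\phi_\nu$ are admissible. Hence, by \eqref{G},
\begin{equation}\label{Pi}
|\Pi_s|\le C,\qquad|\Pi_s|'\le C\rho\mu,\qquad
|[\partial_j,\Pi_s]|+|\ell_s\Pi_s-\Pi_sL^\theta_\perp|\le C\mu .
\end{equation}

Take formal adjoints, in the variables $(t,x)$, in \eqref{exact} at $\theta=0$. We have $\ell_s^*=-\ell_s$. Since $A_l^T=SA_lS^{-1}$, the operator $L_\perp^*+SL_\perp S^{-1}$ is multiplication by a matrix bounded by $C\mu_0$. So $Q_s=S^{-1}\Pi_s(0)^*$ satisfies
\begin{equation}\label{Q}
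\|Q_s\|\le C,\qquad \|[\partial_j,Q_s]\|+\|L_\perp Q_s-Q_s\ell_s\|\le C\mu .
\end{equation}
Put $V(\theta)=\sum_sQ_s\Pi_s(\theta)$. Then
$$
L_\perp V-VL_\perp^\theta=\sum_s(L_\perp Q_s-Q_s\ell_s)\Pi_s+\sum_sQ_s(\ell_s\Pi_s-\Pi_sL_\perp^\theta),
$$
and by \eqref{Pi} and \eqref{Q} the family $V$ satisfies \eqref{W}.

Next, $V_0=V(0)$ has a uniformly bounded inverse, because
$$
\langle SV_0w,w\rangle=\sum_s\|\Pi_s(0)w\|_0^2\ge\frac1N\Big\|\sum_s\Pi_s(0)w\Big\|_0^2=\frac1N\|w\|_0^2 .
$$
As $u$ is smooth, the conjugate of $V_0$ by a translation of $\T^d$ depends smoothly, in the operator norm, on the translation and on $t$. The same is then true of $V_0^{-1}$, which therefore preserves $C^\infty$. For $X=\partial_j$ and $X=L_\perp$ the operator $[X,V_0^{-1}]=-V_0^{-1}[X,V_0]V_0^{-1}$ has norm at most $C\mu$. Thus $W=V_0^{-1}V$ has all the required properties.

\smallskip
\emph{Case} (b). Now the distinct eigenvalues are smooth for $\eta\neq0$, and by (H) they depend only on $(t,y,\eta)$. By the Lagrange formula, the projections $P_s$ are polynomials in the entries of the $A_l$, with coefficients smooth in $(t,y,\eta)$. The symbol
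$$
\omega(\theta,\eta)=\sum_sP_s(\cdot\,;\eta)[u]\;P_s(\cdot\,;\eta)[u]^\theta
$$
is homogeneous of degree zero in $\eta$. The shift does not change the eigenvalues, so
\begin{equation}\label{om}
\omega(0,\eta)=I,\qquad B[u]\,\omega=\omega\,B[u]^\theta .
\end{equation}
Expand $\omega=\sum_{\nu\ge1}\omega_\nu(t,x,\theta)h_\nu(\eta)$ in orthonormal spherical harmonics, ordered by degree. (If $d-k=1$, the sphere has two points and the sum is finite.) We extend the $h_\nu$ by homogeneity of degree zero, and at $\eta=0$ we give them their values at one fixed unit vector. The bounds \eqref{G} hold for $P_s$ and for each of its $\eta$-derivatives, uniformly on the sphere. Hence, for every $q$,
$$
|\omega_\nu|_\infty\le C_q\nu^{-q},\qquad
|\nabla_{t,x}\omega_\nu|_\infty\le C_q\nu^{-q}\mu,\qquad
|\omega_\nu|'_\infty\le C_q\nu^{-q}\rho\mu ,
$$
while each $C^r$-norm of $h_\nu$ on the sphere grows at most polynomially in $\nu$.

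Put $W=\sum_\nu\omega_\nu h_\nu(D)$. Then $W(t,0)=I$, and the bounds for $|W|$, $|W|'$ and $|[\partial_j,W]|$ follow. By \eqref{om},
$\sum_\nu\sum_{l>k}(A_l\omega_\nu-\omega_\nu A_l^\theta)h_\nu(D)\partial_l=0$. Therefore
$$
L_\perp W-WL_\perp^\theta=\sum_\nu(L_\perp\omega_\nu)h_\nu(D)-\sum_\nu\sum_{l>k}\omega_\nu\,[h_\nu(D),A_l^\theta]\,\partial_l .
$$
Calder\'on's commutator theorem (\cite{Ca}, \cite[\S\S3.6, 4.1]{Ta}) states that
$$
\|[h(D),a]\partial_lw\|_0\le C\|h\|_{C^r}\|a\|_{C^1}\|w\|_0,\qquad l>k,
$$
for such homogeneous multipliers $h$, with $r$ depending only on the dimension. Applying it to the Taylor coefficients of $A_l^\theta$, we get the last bound in \eqref{W}.
\end{proof}

\subsection{Analyticity of solutions}

We now prove Theorem~\ref{tS}.i). Suppose first that \eqref{rm} holds. We have
$$
LW-WL^\theta=R+\sum_{j\le k}K_j\partial_j,
$$
where
$$
R=L_\perp W-WL_\perp^\theta+\sum_{j\le k}A_j[\partial_j,W],\qquad K_j=A_jW-WA_j^\theta .
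$$
By Lemma~\ref{lW}, $|R|\le C\mu$. Since $K_j$ vanishes at $\theta=0$, we get $|K_j|\le|K_j|'\le C\rho\mu$ from \eqref{A1}, \eqref{G} and \eqref{W}.

Let $w(\theta)=W(\theta)v^\theta$. For $j\le k$ we have $\partial_jv^\theta=\partial_{\theta_j}v^\theta$. So
$$
Lw=Wg^\theta+Rv^\theta+\sum_{j\le k}K_j\partial_{\theta_j}v^\theta ,
$$
and \eqref{g} and \eqref{A3} give $|Lw|_0\le C\mu(1+|v|_0+|v|_0')$. If $\e$ is small, then $|W-I|\le|W|'\le\frac12$. From $v^\theta=w-(W-I)v^\theta$ and \eqref{A1} we find
$$
\tfrac12|v|_0\le|w|_0\le\tfrac32|v|_0,\qquad |v|_0'\le2|w|_0'+2|w|_0 .
$$
Consequently
\begin{equation}\label{Lw}
|Lw|_0\le C\mu\,(1+|w|_0+|w|'_0).
\end{equation}

Now let $\rho$ depend on $t$, and put
$$
E=1+\sum_{|\alpha|\le n}\frac{\rho^{|\alpha|}}{M_{|\alpha|}}\|w_\alpha\|_S,\qquad
E_1=\sum_{|\alpha|\le n}|\alpha|\frac{\rho^{|\alpha|}}{M_{|\alpha|}}\|w_\alpha\|_S .
$$
Under \eqref{rm}, $E$ is comparable to $1+|u|_m$. The operator $L$ does not depend on $\theta$, so $(Lw)_\alpha=Lw_\alpha$. We apply \eqref{en} to each $w_\alpha$ and use \eqref{Lw}:
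\begin{equation}\label{dE}
\dot E\le C_1\mu E+\big(C_1\mu+\dot\rho/\rho\big)E_1 .
\end{equation}

It remains to control $\mu$. By \eqref{A2}, $|u^\theta-u|_{m-1}\le k\rho|u|_m$. Also $|u^\theta-u|_m\le|u|_m$. Interpolation and H\"older's inequality give $|u^\theta-u|_{m-\delta}\le(k\rho)^\delta|u|_m$. So the Sobolev embedding yields
$$
\mu\le\mu_0+C\rho^\delta|u|_m,\qquad\mu\le C(1+|u|_m).
$$
Hence there is $\e_1\in(0,1)$ such that the inequality
\begin{equation}\label{boot}
\rho^\delta(1+|u|_m)\le\e_1
\end{equation}
implies both \eqref{rm} and $\mu\le2\mu_0$.

Choose $\varkappa=2C_1/\delta$ and $\rho=\rho_0e^{-\varkappa\Phi}$. If $\e_0<\e_1$, then \eqref{small} shows that \eqref{boot} holds near $t=0$. As long as it holds, the last term in \eqref{dE} is non-positive, and so
\begin{equation}\label{fin}
1+|u(t)|_m\le C_2e^{\delta\varkappa\Phi(t)}\big(1+\|u(0)\|_{m,\rho_0}\big).
\end{equation}
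This gives $\rho^\delta(1+|u|_m)\le C_2\e_0\le\e_1/2$, if $\e_0$ is small. The sum defining $|u|_m$ is finite, hence continuous in $t$. Therefore \eqref{boot} and \eqref{fin} hold on all of $[0,T]$. Letting $n\to\infty$ we obtain \eqref{radius}.\qed

\section{Negative results}\label{s2}

Here we prove Theorem~\ref{tS}.ii). The use of oscillating data to obtain necessary conditions goes back to Lax \cite{La}. Since the multiplicities may vary, we use only energy estimates and construct no asymptotic solutions.

\subsection{Wave packets}

Suppose that (H) fails. The number of distinct eigenvalues of $B$ is bounded and lower semicontinuous. So it is locally constant on an open dense set of points $(t,x,u,\eta)$, invariant under dilations of $\eta$. There the eigenvalues and the projections are smooth. If all the eigenvalues had zero differential in $(x^I,u)$ on this set, then so would $p$ everywhere, and (H) would hold. Thus some eigenvalue $\lambda$ has a non-zero differential in $(x^I,u)$ at a point $(t_0,x^0,u^0,\eta)$ of the set. We may take $\eta\in\Z^{d-k}\setminus0$, and shift time so that $t_0=0$.

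If $\partial_{x_j}\lambda\ne0$ for some $j\le k$, renumber the variables so that $j=1$, and put $u_*(x)=u^0$. Otherwise put $u_*(x)=u^0+e\sin(x_1-x_1^0)$, where $e$ is a small vector with $\partial_u\lambda\cdot e\ne0$. In both cases
\begin{equation}\label{c}
c=\partial_1\big(\lambda(0,x,u_*(x);\eta)\big)\big|_{x=x^0}\ne0 .
\end{equation}
From now on $\lambda$, $P$, $S_0$ and $B_0$ denote the values at $(0,x^0,u^0,\eta)$ of the eigenvalue, its projection, $S$ and $B$. Let $B_1=\partial_1\big(B(0,x,u_*(x);\eta)\big)|_{x=x^0}$. Differentiating the relation $BP=\lambda P$ along $u_*$ and multiplying by $P$ on the left, we get
\begin{equation}\label{PBP}
PB_1P=cP .
\end{equation}
Put $\xi=(0,\eta)\in\Z^d$ and $\varrho(x)=\operatorname{dist}(x,x^0)$. Fix a real vector $r$ with $Pr=r$ and $S_0r\cdot r=1$.

Let $\cL=\partial_t+\sum_{j=1}^da_j\partial_j+a_0$ be a linear system with smooth real coefficients on $[0,\sigma]\times\T^d$ and with a real symmetriser $s$. Write $b=\sum\xi_ja_j$. Suppose that
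\begin{equation}\label{L1}
a_0,\dots,a_d,\ s,\ s^{-1}\ \text{ are bounded by $C_0$ in $C^2$},
\end{equation}
\begin{equation}\label{L2}
\|s-S_0\|+\|b-B_0\|+\|\partial_1b-B_1\|\le\sigma\quad\text{at the point }(0,x^0).
\end{equation}
Choose a real trigonometric polynomial $\chi$ with $\|\chi\|_0=1$ and $\|\varrho\chi\|_0\le\sigma$.

\begin{lemma}\label{lP}
Let $\sigma$ be sufficiently small in terms of $C_0$ and the objects fixed before $\cL$. For $h^{-1}\in\mathbb N$ let
$$
\cL w=0,\qquad w(0)=e^{i\xi\cdot x/h}(\chi r+hr_h),
$$
where the $r_h$ are smooth and bounded in $H^1$. Then, for small $h$ and $0\le t\le\sigma$,
$$
\|w(t)\|_0\le C,\qquad \|h\,\partial_1\re w(t)\|_0\ge t/C-O(h),
$$
uniformly over all $\cL$ satisfying \eqref{L1} and \eqref{L2}.
\end{lemma}

\begin{proof}
The constants in $C$ and $O(\sigma)$ do not depend on $\sigma$, $\chi$, $r_h$ or $h$, provided that $h$ is small enough in terms of the first three. Those in $O(h)$ may depend on $\chi$ and on the bound for $r_h$. Functions are estimated in $L^2$. Write $D_j=-i\partial_j$ and $D_t=-i\partial_t$. The energy inequality
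\begin{equation}\label{en2}
\|z(t)\|_0\le C\|z(0)\|_0+C\int_0^t\|\cL z\|_0\,dt',
\end{equation}
applied to $w$ and $h\nabla w$, gives $\|w\|_0+\|h\nabla w\|_0\le C$. Note also that the left-hand side of \eqref{L2} is at most $C(\sigma+\varrho(x))$ everywhere on $[0,\sigma]\times\T^d$.

Let $X$ be one of the operators $\varrho$, $hD_j-\xi_j$, $hD_t+\lambda$. Then $\|[\cL,X]w\|_0\le C$. Moreover, $Xw=O(\sigma)$ at $t=0$. For the last operator this follows from the equation, which gives $hD_tw(0)=-b\,w(0)+O(h)$, and from $B_0r=\lambda r$. By \eqref{en2},
\begin{equation}\label{loc}
\varrho w,\quad(hD_j-\xi_j)w,\quad(hD_t+\lambda)w\quad\text{are $O(\sigma)$ for }0\le t\le\sigma .
\end{equation}
Inserting this in $-ih\cL w=0$ we find $(B_0-\lambda)w=O(\sigma)$. Hence $w-Pw=O(\sigma)$.

Integration by parts shows that
\begin{equation}\label{id}
\frac d{dt}\langle sz,w\rangle=\langle s\cL z,w\rangle+O(\|z\|_0\|w\|_0).
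\end{equation}
With $z=w$ this gives $\langle S_0w,w\rangle=1+O(\sigma)$. Now take $z=hD_1w$. Since $\xi_1=0$, \eqref{loc} gives $z=O(\sigma)$ and
$$
\cL z=-\sum_{j=1}^d(\partial_1a_j)hD_jw+O(h)=-B_1w+O(\sigma).
$$
The projection $P$ is $S_0$-orthogonal. So by \eqref{id} and \eqref{PBP}
$$
\frac d{dt}\langle s\,hD_1w,w\rangle=-\langle S_0B_1Pw,Pw\rangle+O(\sigma)=-c+O(\sigma).
$$
At $t=0$ this scalar product is $O(h)$. For small $\sigma$ its modulus is therefore at least $|c|t/2-O(h)$. Finally, since $s$ is real and symmetric,
$$
\langle s\,hD_1\bar w,w\rangle=-ih\int s\,\partial_1\bar w\cdot\bar w\,dx=\frac{ih}2\int(\partial_1s)\bar w\cdot\bar w\,dx=O(h).
$$
Adding, we get $|\langle s\,hD_1\re w,w\rangle|\ge|c|t/4-O(h)$, and the lemma follows.
\end{proof}

\subsection{Loss of analyticity}\label{s22}

We use Proposition~\ref{pLWP} with a large $m$. The solutions with data in a small neighbourhood of $u_*$ in $\cE$ are smooth on a common time interval, are bounded in $C^3$, and are uniformly close to one another. The difference of two such solutions satisfies $\cL(\tilde u-u)=0$, where $a_j=A_j[u]$, $s=S[u]$ and
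$$
a_0z=\int_0^1\Big(\sum_j\big(\partial_uA_j[u_\zeta]z\big)\partial_j\tilde u+\partial_uf[u_\zeta]z\Big)d\zeta,\qquad u_\zeta=u+\zeta(\tilde u-u).
$$
These operators satisfy \eqref{L1} with one constant $C_0$. Choose $\sigma$ as in Lemma~\ref{lP}, smaller than the common time of existence. Then shrink the neighbourhood to an open set $\cU\ni u_*$ on which \eqref{L2} holds.

For $n>1/\sigma$ let
$$
\mathcal F_n=\{u(0)\in\cU:\ \|u(t)\|_{0,1/n}\le n\ \text{ for some }t\in[1/n,\sigma]\}.
$$
These sets are closed in $\cU$, by continuous dependence and lower semicontinuity. Their union consists of the data for which $u(t)\in\cA^0$ for some $t\in(0,\sigma]$. By Baire's theorem it suffices to show that they have empty interior.

Suppose that $u(0)$ is an interior point of $\mathcal F_n$. The phase $\xi\cdot x$ does not involve $x^I$, so every norm of $e^{i\xi\cdot x/h}\chi r$ in $\cE$ grows at most like a power of $1/h$. Hence there is an integer $\ell$ such that
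$$
\tilde u(0)=u(0)+h^\ell\re\big(e^{i\xi\cdot x/h}\chi r\big)\in\mathcal F_n
$$
for all small $h$. Let $t_h\in[1/n,\sigma]$ be the corresponding time, and put $z_h=(\tilde u-u)(t_h)$. The operator $\cL$ is real, so $\tilde u-u=h^\ell\re w$, with $w$ as in Lemma~\ref{lP}. Thus, for small $h$,
$$
\|z_h\|_0\le Ch^\ell,\qquad\|\partial_1z_h\|_0\ge h^{\ell-1}/(2Cn).
$$
The norms $\|\partial_1^{2\ell}z_h\|_0$ are bounded in $h$, because $u$ is smooth and $\|\tilde u(t_h)\|_{0,1/n}\le n$. By interpolation,
$$
\|\partial_1z_h\|_0\le\|z_h\|_0^{1-1/(2\ell)}\|\partial_1^{2\ell}z_h\|_0^{1/(2\ell)}=O(h^{\ell-1/2}).
$$
This contradicts the lower bound and proves Theorem~\ref{tS}.ii).\qed

\section{Wave equations and related results}

\subsection{Fully nonlinear wave equations}\label{s31}

We prove Theorem~\ref{tW}. Repeated indices are summed. The principal symbol of \eqref{wave} is the Lorentzian form
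$$
g=(\tau-b\cdot\xi)^2-\gamma(\xi,\xi).
$$
Let $U=Ju$ and $X=\partial_t-b\cdot\nabla$. Differentiating \eqref{wave}, we see that each $q=\partial_iu$ satisfies
$\ddot q=2b^j\partial_j\dot q+a^{jl}\partial_j\partial_lq+G_i(t,x,U)$ with an admissible $G_i$. So $q_0=\dot q$ and $q_j=\partial_jq$ solve
\begin{equation}\label{red}
Xq_0-b^jXq_j=\gamma^{jl}\partial_jq_l+G_i,\qquad Xq_j=\partial_jq_0-b^l\partial_jq_l .
\end{equation}
Moreover, $Xu$, $X\dot u$ and $X\nabla u$ are admissible functions of $(t,x,U)$. Altogether, $U$ solves a system \eqref{sys}. In it the Hessian is treated as an arbitrary matrix, and $F$ is evaluated at its symmetric part.

The linear map $(q_0,q_j)\mapsto(\pi,q_j)$, $\pi=q_0-b^jq_j$, conjugates the coefficient matrices of \eqref{red} to those of the system $X\pi=\gamma^{jl}\partial_jq_l$, $Xq_j=\partial_j\pi$. The latter has the symmetriser $\operatorname{diag}(1,\gamma)$. Hence the system for $U$ is symmetrisable, and the distinct eigenvalues of its transversal symbol are
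$$
-b\cdot\xi,\qquad-b\cdot\xi\pm\gamma(\xi,\xi)^{1/2},\qquad\text{where }\xi=(0,\eta).
$$
Thus (b) holds. Condition (H) says that $b^l$ and $a^{jl}$ with $j,l>k$ depend only on $(t,y)$. As $\cO$ is convex, this is equivalent to \eqref{form}. Assertion i) follows, together with the estimate \eqref{radius} for $Ju$.

For ii) we must check that the argument of Section~\ref{s2} can be carried out with data of the form $Ju$. If \eqref{form} fails, then for some $\xi=(0,\eta)\in\Z^d$ the root
$$
\tau(t,x,U)=b\cdot\xi+\gamma(\xi,\xi)^{1/2}
$$
depends on $(x^I,U)$; to see this, take its odd and even parts in $\xi$.

We claim that $\partial_j\big(\tau(t_0,x,Ju)\big)\not\equiv0$ for some $t_0$, some $j\le k$ and some Cauchy data which are small trigonometric polynomials. Such data realise all small jets of a fixed order at a point. If the claim were false, then varying the third-order derivatives $\partial_j\nabla\dot u$, $\partial_j\nabla^2u$ would show that $\tau$ is independent of $\nabla\dot u$ and $\nabla^2u$ near $U=0$. Varying next $\partial_j\dot u$ and $\partial_j\nabla u$, and then $\partial_ju$, we would find that it is independent of $U$, and finally of $x^I$. By analyticity this would hold on all of $\cO$, a contradiction. So we obtain \eqref{c}, with $\lambda=-\tau$.

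Take for $\cU$ a neighbourhood of these Cauchy data in $\cE\times\cE$. The analogue of Proposition~\ref{pLWP} for \eqref{wave} is classical, see \cite[Chapter~VI]{H97} and \cite[Chapter~5]{Ta}. In Section~\ref{s22} perturb the Cauchy data by
$$
h^\ell\re\Big(\beta\,e^{i\xi\cdot x/h}\,(h^2\chi,\ ih\tau\chi)\Big),
$$
where $\tau$ is evaluated at the base point and $\beta>0$. The initial value of $U$ then changes by $h^\ell\re\big(e^{i\xi\cdot x/h}(\chi r+hr_h)\big)$, where $r_h$ is bounded in $H^1$ and
$$
r=-\beta\,(0,0,0,\tau\xi,\xi\otimes\xi).
$$
By \eqref{red}, $B_0r=-\tau r$, and we choose $\beta$ so that $S_0r\cdot r=1$. The rest of Section~\ref{s22} applies to $U$ without change. It proves ii) for a residual set of data in $\cU$.\qed

\subsection{Analyticity in characteristic coordinates}\label{s32}

Let $k=d-1$, so that $y=x_d$. Given a smooth solution $u$ of \eqref{wave} on $[0,T]$, let $\phi_\pm$ be the smooth solutions, for small $t\ge0$, of the eikonal equations
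\begin{equation}\label{eik}
\dot\phi_\pm=b\cdot\nabla\phi_\pm\pm\gamma(\nabla\phi_\pm,\nabla\phi_\pm)^{1/2},\qquad\phi_\pm|_{t=0}=y .
\end{equation}
Put $t'=(\phi_+-\phi_-)/2$ and $y'=(\phi_++\phi_-)/2$. At $t=0$ we have $dt'=(\gamma^{dd})^{1/2}dt$, so $(t',x^I,y')$ are smooth coordinates in a layer $0\le t'\le T'$. The next result is an analogue for wave equations of the Lagrangian result of \cite{CKV}. For the related subject of analytic conormal solutions see G\'erard \cite{Ge}.

\begin{theorem}\label{tN}
Let $k=d-1$ and let $F$ be analytic in all its arguments; the form \eqref{form} is not assumed. Let $u$ be a smooth solution with $u(0),\dot u(0)\in\cA^{m+3}$, $m>d/2+1$. If $T'$ is small, then for every $t'\in[0,T']$ the quantities $t$, $y-y'$ and $Ju$ belong to $\cA^m$ as functions of $(x^I,y')$.
\end{theorem}

\begin{proof}
Let $q$ run over the second-order derivatives of $u$ in $(t,x)$. Let $V$ consist of $t$, $y-y'$, the $(t,x)$-derivatives of $u$ of order at most two, the vectors $\nabla_{t,x}q$, and $\nabla\phi_\pm$. Eliminating $\dot\phi_\pm$ by \eqref{eik}, we write the Jacobian matrix $\cJ=\partial(t',x^I,y')/\partial(t,x)$ as an analytic function of $(x^I,y',V)$. We let $V$ range over a small connected neighbourhood of the set of its initial values. There $\cJ$ is invertible and $dt'$ is timelike. The covectors $d\phi_\pm$ are null for every value of $V$. So the form $g'=\cJ g\cJ^T$ satisfies identically
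\begin{equation}\label{null}
g'^{\,0d}=0,\qquad g'^{\,dd}=-g'^{\,00}.
\end{equation}

We now write a block-diagonal system \eqref{sys} for $V$ in the new coordinates. The $t'$-derivatives of $t$, of $y-y'$ and of the derivatives of $u$ of order at most two are analytic functions of $(x^I,y',V)$. This block has the transversal eigenvalue $0$.

Differentiating \eqref{eik}, we get transport equations for $\nabla\phi_\pm$ along the vector fields $g(d\phi_\pm,\cdot)$, with right-hand sides analytic in $(x^I,y',V)$. These fields are transversal to the surfaces $t'=\text{const}$ and annihilate $\phi_\pm=y'\pm t'$. So these blocks are scalar, with transversal eigenvalues $\mp\eta$.

Differentiating \eqref{wave} twice, we see that $g^{\alpha\beta}\partial_\alpha\partial_\beta q$ is an analytic function of $(x^I,y',V)$; here $0\le\alpha,\beta\le d$. Let $\partial'$ denote derivatives in the new coordinates, and put
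$$
H_{\alpha\beta}=(\cJ^{-1})^\kappa_\beta\,\partial'_\alpha(\partial_\kappa q).
$$
This is the old Hessian of $q$ written in the new frame. So it is symmetric, and $g'^{\alpha\beta}H_{\alpha\beta}=g^{\alpha\beta}\partial_\alpha\partial_\beta q$. The system \eqref{red} was obtained by combining linearly the symmetry relations for the matrix $\partial_\alpha q_\beta$ and the equation for its $g$-trace. We form the same combinations for $H_{\alpha\beta}$ and $g'/g'^{\,00}$. The result is a system for $\nabla_{t,x}q$ whose matrices are conjugate to those of \eqref{red} for this form. It is symmetrisable, and by \eqref{null} its transversal eigenvalues are $0,\pm\eta$.

Thus the system for $V$ satisfies (H) and (a). By \eqref{wave} and Lemma~\ref{lA2}, $V\in\cA^m$ at $t'=0$. Theorem~\ref{tS}.i) completes the proof.
\end{proof}

\subsection{Systems satisfying neither (a) nor (b)}

The next example is built on a harmonic oscillator, in the spirit of the ill-posed systems of M\'etivier \cite{Me}.

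\begin{proposition}\label{pEx}
Let $d=3$, $k=1$ and $M_n\equiv1$. There are two linear symmetric systems with analytic coefficients and the same polynomial $p$, which satisfies {\rm(H)}, such that one of them preserves $\cA^m$, while the other has a smooth solution with $u(0)$ independent of $x_1$ and $u(t)\notin\cA^0$ for all $t>0$.
\end{proposition}

\begin{proof}
Let $Y=\partial_2-i\sin x_2\,\partial_3$ and consider
$$
\dot u_1=-\cos x_1\,Y^*u_2-\sin x_1\,Yu_3,\qquad
\dot u_2=\cos x_1\,Yu_1,\qquad
\dot u_3=\sin x_1\,Y^*u_1 .
$$
Separating real and imaginary parts, we get a symmetric $6\times6$ system with
$$
p=\tau^2(\tau^2-\eta_2^2-\eta_3^2\sin^2x_2)^2 .
$$
If we put $x_1=0$ in the coefficients, then $p$ is unchanged. The resulting system commutes with $\partial_1$, so it preserves $\cA^m$.

Return to the original system and take $u_2(0)=u_3(0)=0$. Then
$$
u_1(t)=\cos(t\sqrt H)u_1(0),\qquad H=\cos^2x_1\,Y^*Y+\sin^2x_1\,YY^*.
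$$
For fixed $x_1$, the operator $H$ is self-adjoint and non-negative on each Fourier mode in $x_3$. Let $\varphi_n$ be the function $e^{n\cos x_2+inx_3}$, normalised in $L^2(\T^2)$. Then $Y\varphi_n=0$ and $YY^*\varphi_n=2n\cos x_2\,\varphi_n$. With $\omega=\sqrt{2n}\,|\sin x_1|$, Laplace's method gives
$$
\|(H-\omega^2)\varphi_n\|_{L^2(\T^2)}\le2n\|(1-\cos x_2)\varphi_n\|_{L^2(\T^2)}\le C .
$$
Fix $t>0$. For $\zeta\ge0$ we have $|\cos t\sqrt\zeta-\cos t\omega|\le t|\zeta-\omega^2|/\omega$. By the spectral theorem, the norm of $\cos(t\sqrt H)\varphi_n-\cos(t\omega)\varphi_n$ in $L^2(\T^2)$ is at most $\min(2,Ct/\omega)$. So this difference tends to zero in $L^2(\T^3)$.

The function $\cos(t\omega)=\cos(t\sqrt{2n}\sin x_1)$ has squared norm tending to $\pi$ in $L^2(\T)$. By van der Corput's lemma its Fourier coefficients are $O(n^{-1/6})$, uniformly. So the frequencies $|\xi_1|\le n^{1/4}$ contribute only $O(n^{-1/12})$ to the squared norm.

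Now take the smooth datum $u_1(0)=\sum_{n\ge1}\exp(-n^{1/5})\varphi_n$. Looking at the $n$-th mode in $x_3$, we see that for large $n$ the part of $u_1(t)$ with $|\xi_1|>n^{1/4}$ has norm at least $\exp(-n^{1/5})$. If $u_1(t)$ were in $\cA^0$, this norm would be $O(\exp(-\rho n^{1/4}))$ for some $\rho>0$. Hence $u(t)\notin\cA^0$.
\end{proof}

\section{Appendix: majorant norms}

The facts below belong to the classical method of majorants. The sequence $M_n$ is non-decreasing. By logarithmic convexity, $M_iM_j\le M_{i+j}$ for $i,j\ge0$, and $M_iM_j\le M_{i+j-1}$ for $i,j\ge1$.

\begin{lemma}\label{lA1}
For any bilinear product with $\|ab\|\le\|a\|\,\|b\|$, the quantities \eqref{maj} satisfy
\begin{gather}
|ab|\le|a|\,|b|,\qquad|ab|'\le|a|'|b|+|a|\,|b|',\label{A1}\\
|a-a(0)|\le|a|'\le\rho\sum_{j\le k}|\partial_{\theta_j}a|,\label{A2}\\
|a\,\partial_{\theta_j}b|\le\rho^{-1}|a|\,|b|'\qquad\text{if }a(0)=0.\label{A3}
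\end{gather}
\end{lemma}

\begin{proof}
The inequalities \eqref{A1} follow from $(ab)_\alpha=\sum_{\beta+\gamma=\alpha}a_\beta b_\gamma$ and $M_iM_j\le M_{i+j}$. The first inequality in \eqref{A2} is obvious. The right-hand side of \eqref{A2} equals $\sum_{1\le|\alpha|\le n+1}|\alpha|\rho^{|\alpha|}M_{|\alpha|-1}^{-1}\|a_\alpha\|$, which gives the second.

In \eqref{A3} only the products $\gamma_ja_\beta b_\gamma$ with $|\beta|,|\gamma|\ge1$ and $|\beta|+|\gamma|-1\le n$ occur. For them $|\beta|,|\gamma|\le n$, and their weight is
$$
\frac{\rho^{|\beta|+|\gamma|-1}}{M_{|\beta|+|\gamma|-1}}\le\frac1\rho\cdot\frac{\rho^{|\beta|}}{M_{|\beta|}}\cdot\frac{\rho^{|\gamma|}}{M_{|\gamma|}} .
$$
Summation gives \eqref{A3}.
\end{proof}

\begin{lemma}\label{lA2}
Let $G$ be admissible, let $\cK\subset\cO$ be compact and let $m>d/2$. There are $\e',C>0$, independent of $n$ and of $t\in[0,T]$, such that for every smooth $u:\T^d\to\cK$ with $\rho+|u|'_\infty\le\e'$
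$$
|G[u]|_\infty\le C,\qquad|G[u]|_m\le C(1+|u|_m).
$$
\end{lemma}

\begin{proof}
Put $z=u^\theta-u$ and $G_{\alpha\beta}=\partial_{x^I}^\alpha\partial_u^\beta G/(\alpha!\beta!)$. As formal power series in $\theta$,
$$
G[u]^\theta=\sum_{\alpha,\beta}G_{\alpha\beta}[u]\,\theta^\alpha z^\beta .
$$
By Cauchy's inequalities, any fixed $C^r$-norm of $G_{\alpha\beta}$ near $[0,T]\times\T^d\times\cK$ is at most $CR^{|\alpha|+|\beta|}$, for some $R$. So $\|G_{\alpha\beta}[u]\|_{L^\infty}\le CR^{|\alpha|+|\beta|}$, and Moser's estimate \cite[\S3.1]{Ta} gives
$$
\|G_{\alpha\beta}[u]\|_m\le CR^{|\alpha|+|\beta|}(1+\|u\|_m).
$$
We have $|\theta^\alpha|\le\rho^{|\alpha|}$, $|z|_\infty\le\e'$ and $|z|_m\le|u|_m$. Hence $|z^\beta|_\infty\le(\e')^{|\beta|}$. The inequality $\|ab\|_m\le C(\|a\|_{L^\infty}\|b\|_m+\|a\|_m\|b\|_{L^\infty})$ passes to the majorant norms as in \eqref{A1}. By induction it gives $|z^\beta|_m\le C^{|\beta|}(\e')^{|\beta|-1}|u|_m$ for $\beta\ne0$. Applying it once more to the products $G_{\alpha\beta}[u]\,z^\beta$, we obtain both assertions by summing geometric series, if $\e'$ is small.
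\end{proof}

\end{document}
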